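# Thermalization of the long-range quantum Ising model beyond exact diagonalization: Size-independent timescales and a subradiance transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full-spectrum Lindblad master equation requires every eigenstate of the Hamiltonian. Jaschke and Carr could therefore extract the thermalization timescale of the long-range quantum Ising model only for about six spins. Here we bound this timescale for arbitrarily long chains at any positive temperature. The spins couple to a three-dimensional electromagnetic field through $\sigma^x$ alone. Thus parity is conserved, the rates vanish at zero frequency, and a common reservoir leaves many collective modes dark. We prove that the Liouvillian gap in each parity sector is nevertheless bounded below, independently of the length $L$, in two regimes. The first contains all decay exponents $\alpha\ge2.2$ for independent reservoirs or widely spaced spins. The second contains every spacing when $\alpha$ is large, except for small spacings at the quantum critical point. There the nearest-neighbor chain has a sharp transition: the gap stays open if spin waves are faster than light, and closes at least as fast as $1/L$ if they are slower.

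## I. Introduction

Exact diagonalization gives access to the full-spectrum, or Davies, master equation [1], whose Lindblad operators connect energy eigenstates. Jaschke and Carr [2] used this approach for the long-range quantum Ising model and found a thermalization timescale that depends strongly on the interaction range, the field, and the temperature. Their method stops near six spins. For nearest-neighbor interactions, Jaschke, Carr, and de Vega [3] observed that a common reservoir thermalizes longer chains more slowly, and attributed this trend to subradiance. Whether the timescale diverges in the thermodynamic limit cannot be decided at such sizes.

Rigorous results have advanced quickly since then. Size-independent gaps are known for commuting chains [4], and Bergamaschi and Chen [5] obtained one for a quantum Gibbs sampler on any finite-range chain. Logarithmic Sobolev inequalities and rapid mixing followed [6], also throughout the disordered phase of the short-range Ising model in higher dimensions [7]. Such gaps can be transferred toward the Davies limit [8]. For power-law interactions, mixing is known at high temperature [9], and static properties are known at all temperatures when $\alpha>2$ [10].

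These mixing results rely on independent couplings that span all operators on each site. The setting of Ref. [2] has one coupling per site, a conserved parity, and no transitions at zero frequency. In addition, a photon of frequency $\omega$ couples only to spin waves inside its light cone. We are not aware of a size-independent bound in this setting, even for nearest neighbors. A further difficulty is that the complex-time evolution used in Ref. [5] can diverge for power-law interactions [10].

In this Article, we prove such bounds and identify a regime where they fail. We first show that a slowly decaying mode must be visible on an interval of bounded length. We then show that no such mode exists if the operators inside the light cone generate all local even operators.

We define the model and state the result in Sec. II. Section III localizes slow modes, and Sec. IV excludes them in two case studies. We treat the critical point in Sec. V and conclude in Sec. VI.

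## II. Construction of the Master Equation and Main Result

We consider Pauli operators $X_k,Y_k,Z_k$ on $\Lambda=\{1,\dots,L\}$ and
$$H=-\cos\phi\sum_{j<k}\frac{Z_jZ_k}{(k-j)^{\alpha}}-\sin\phi\sum_kX_k .\tag{1}$$
The value $\alpha=\infty$ denotes nearest neighbors. An operator is *even* if it commutes with $U=\prod_kX_k$. We write $O(t)=e^{iHt}Oe^{-iHt}=\sum_\omega e^{-i\omega t}O_\omega$ and $X(q,\omega)=\sum_ke^{iqk}X_{k,\omega}$. For lattice spacing $r_0$, inverse temperature $\beta$, and unit speed of light, the master equation is
$$\dot\rho=-i[H,\rho]+\sum_{\omega\neq0}\gamma(\omega)\int_{-1}^1du\,w(u)\,\mathcal D[X(u\omega r_0,\omega)]\rho,\qquad \gamma(\omega)=\frac{\omega^3}{1-e^{-\beta\omega}},\tag{2}$$
where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The angular pattern $w$ is any continuous, even, strictly positive probability density, e.g., $3(1+u^2)/8$ for dipoles perpendicular to the chain. Independent reservoirs are denoted by $r_0=\infty$; the integral is then replaced by $\sum_k\mathcal D[X_{k,\omega}]\rho$. As in Ref. [2], the Lamb shift is dropped.

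We represent an observable $O$ by the vector $V=O\Psi$, $\Psi=e^{-\beta H/2}$, in Liouville space with the Hilbert–Schmidt norm $\|\cdot\|_2$. Commutators become
$$[B,O]\Psi=\delta(B)V:=BV-VB^\sharp,\qquad B^\sharp=\Psi^{-1}B\Psi .$$
By detailed balance [1,11], the dissipator is self-adjoint on this space and commutes with the Hamiltonian part. Its negative has the quadratic form
$$\mathcal E(V)=\frac12\sum_{\omega\ne0}\gamma(\omega)\int du\,w(u)\,\|\delta(X(u\omega r_0,\omega))V\|_2^2 .\tag{3}$$
The thermal states of the two sectors correspond to $\Omega=\mathrm{span}\{\Psi,U\Psi\}$. With $P_\Lambda$ the projector onto $\Omega^\perp$, the slowest decay rate is
$$\lambda=\inf_{V\notin\Omega}\mathcal E(V)/\|P_\Lambda V\|_2^2 .\tag{4}$$
The even-sector rate studied in Ref. [2] is at least $\lambda$.

**Theorem.** *Fix $0<\beta<\infty$, $0<\phi<\pi/2$, and $w$. The following statements hold with constants independent of $L\ge8$.*

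*(i) Let $\alpha_0>2$ satisfy $\zeta(\alpha_0)<3/2$, where $\zeta$ is the Riemann zeta function, e.g., $\alpha_0=2.2$. There are $r_*<\infty$ and $c>0$ such that $\lambda\ge c$ for all $\alpha\in[\alpha_0,\infty]$ and $r_0\in[r_*,\infty]$.*

*(ii) Fix any $r_0>0$ if $\phi\ne\pi/4$, or any $r_0>1/\sqrt2$ if $\phi=\pi/4$. There are $\alpha_*<\infty$ and $c>0$ such that $\lambda\ge c$ for all $\alpha\in[\alpha_*,\infty]$.*

*(iii) If $\phi=\pi/4$, $\alpha=\infty$, and $r_0<1/\sqrt2$, then $\lambda\le C/L$. This bound already holds within the even sector.*

In cases (i) and (ii), each sector has a unique steady state. Since $\|\Psi\|_2\|\Psi^{-1}\|\le e^{CL}$, every state in the sector approaches it in trace norm with error at most $e^{CL-ct}$.

## III. Localization of Slow Modes

This section applies to any $H=\sum h_j+\sum_{j<k}h_{jk}$ with even Hermitian terms, $\|h_j\|\le1$, and $\|h_{jk}\|\le|j-k|^{-\alpha_0}$, where $\alpha_0>2$. We fix $0<\theta\le1/4$ with $a:=1+\theta<\alpha_0-1$. Constants depend only on $\alpha_0$, $\theta$, and $\beta$. The recursion over intervals follows the strategy of Refs. [4,5,12], and the conversion of absolute into relative errors is inspired by Ref. [13].

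We use the following notation.

- For $I\subset\Lambda$, $H_I$ is the sum of the terms inside $I$, $\Psi_I=e^{-\beta H_I/2}$, and $U_I=\prod_{k\in I}X_k$.
- $I^{+v}$ is the set of sites of $\Lambda$ within distance $v$ of $I$, and $\langle s\rangle=1+|s|$.
- Liouville space is a tensor product over sites. For an operator $O$ on the chain or on Liouville space, $\Delta_N(O)$ is its norm distance from the operators acting trivially on $N$. Averaging over unitaries $u$ on $N$ shows that $\Delta_N(O)$ and $\sup_u\|[u,O]\|$ agree within a factor of two.
- An *annihilator* is an operator on Liouville space that vanishes on $\Omega$.

Appendix A proves, for every exponent $a<\alpha_0-1$ and some $\nu<\infty$,
$$\Delta_N(O(t))\le C\|O\|\langle t\rangle^\nu\sum_{y\in\operatorname{supp}O}\langle\operatorname{dist}(y,N)\rangle^{-a}.\tag{5}$$

### A. Localization Step 1: Spaces of Local Equilibrium

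We use quantum belief propagation [14], which has also been applied to the statics of long-range chains [10]. For $H_s=H'+sW$, it states
$$\partial_se^{-\beta H_s/2}=-\frac\beta4\{W_s,e^{-\beta H_s/2}\},\qquad W_s=\int f_\beta(t)e^{iH_st}We^{-iH_st}dt,$$
where $f_\beta$ is a probability density with exponential tails. Solving $\partial_s\hat\eta=-\frac\beta4W_s\hat\eta$ from $\hat\eta=1$ gives, at $s=1$, a map $\eta V=\hat\eta V\hat\eta^\dagger$ that takes $e^{-\beta H'/2}$ to $e^{-\beta(H'+W)/2}$.

We call $\eta$ a *cut operator* if $W$ consists of terms $h_{jk}$ crossing one bond. Then $\|W\|\le C$ because $\alpha_0>2$. Hence $\|\eta^{\pm1}\|\le C$, and $\hat\eta$ is even. Equation (5) yields
$$\Delta_N(\eta^{\pm1})\le C\sum_{h_{jk}\text{ in }W}|j-k|^{-\alpha_0}\left[\langle\operatorname{dist}(j,N)\rangle^{-a}+\langle\operatorname{dist}(k,N)\rangle^{-a}\right].$$
We sum separately over sites within $v/2$ of the cut, or of a set $I$, and over all other sites. This gives
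$$\Delta_N(\eta^{\pm1})\le C\min\{v^{-\theta},|N|v^{-a}\}\quad\text{if $N$ is at distance $\ge v$ from the cut},\tag{6a}$$
$$\Delta_N(\eta^{\pm1})\le C|I|v^{-a}\quad\text{if all terms of $W$ touch $I$ and }\operatorname{dist}(N,I)\ge v.\tag{6b}$$
The same bounds hold for $\hat\eta$.

For an interval $I$, let $\eta_I$ be the product of the two cut operators that restore the terms joining $I$ to its right and to its left. Then
$$U^s\Psi=\eta_I\,(U_I^s\Psi_I\otimes U^s_{I^c}\Psi_{I^c}),\qquad s=0,1.\tag{7}$$

The label $s$ can be read locally. On one site $y$, the map $\tau V=Z_yV\Psi_y^{-1}Z_y\Psi_y$ has eigenvalue $(-1)^s$ on $X_y^s\Psi_y$. For $y\in I$, define the *label operator* $T_I=\eta_{\{y\}}\tau\eta_{\{y\}}^{-1}$, with $\eta_{\{y\}}$ built from $H_I$. It is bounded and has eigenvalue $(-1)^s$ on $U_I^s\Psi_I$. Up to an error $Cv^{-\theta}$, it is supported within distance $v$ of $y$. Applying $(1\pm T_I)/2$ shows that the angle between $\Psi_I$ and $U_I\Psi_I$ is bounded below.

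Let $\Pi_I$ project orthogonally onto $\mathrm{span}\{\Psi_I,U_I\Psi_I\}$ on $I$ and act as the identity elsewhere. Let $F_I$ be the orthogonal projector onto the range of $G_I=\eta_I\Pi_I\eta_I^{-1}$, and set $P_I=1-F_I$. Every $F_I$ fixes $\Omega$, and $F_\Lambda$ projects onto $\Omega$.

From $F_IG_I=G_I$ and $G_IF_I=F_I$ follows the Kerzman–Stein formula [15], $F_I=G_I(1+G_I-G_I^\dagger)^{-1}$. The inverse has norm at most one. Therefore
$$\Delta_N(F_I)\le C\min\{v^{-\theta},|I|v^{-a}\}\qquad\text{if }\operatorname{dist}(N,I)\ge v.\tag{8}$$

**Lemma 1.** *If $O$ is an annihilator and $N^{+v}\subset K$ for an interval $K$, then*
$$\|OF_K\|\le C\left[\Delta_{N^c}(O)+\|O\|\min\{v^{-\theta},|N|v^{-a}\}\right].$$

*Proof.* Call the bracket $\epsilon$, and let $O_N$ be a best approximation of $O$ supported on $N$. By Eq. (6a), $\|O\eta_K-\eta_KO_N\|\le C\epsilon$. Applied to Eq. (7), this gives $\|O_NU_K^s\Psi_K\|_2\le C\epsilon\|\Psi_K\|_2$ for both $s$. The angle bound implies $\|O_N\Pi_K\|\le C\epsilon$. Hence $\|OG_K\|\le C\epsilon$, and $F_K=G_KF_K$ finishes the proof. ∎

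Taking $O=P_I$, first with $N=I^{+v}$ and then with $N=I^{+\sqrt{uv}/4}$, we obtain two nesting bounds:
$$\|P_IF_K\|\le Cv^{-\theta}\quad\text{if }I^{+2v}\subset K,\tag{9a}$$
$$\|P_IF_K\|\le C(u/v)^{1/2}v^{-\theta/2}\quad\text{if }I^{+v}\subset K\text{ and }|I|\le u\le3v.\tag{9b}$$

### B. Localization Step 2: Gluing and Splitting

**Lemma 2.** *Let $K=A\cup B$ for adjacent intervals of at least $5v$ sites each. If $I\supset A^{+3v}$ and $J\supset B^{+3v}$ are intervals, then*
$$\|P_KV\|_2\le C\left(\|P_IV\|_2+\|P_JV\|_2+v^{-\theta}\|V\|_2\right).$$

*Proof.* Let $\eta'$ be the cut operator with $\Psi_K=\eta'(\Psi_A\otimes\Psi_B)$, and set $\xi=\eta_K\eta'$. Take the label operators $T_A,T_B$ at the two sites next to the cut, and set $\Gamma=(1+T_AT_B)/2$. On the range of $\Pi_A\Pi_B$, this operator keeps equal labels and removes unequal ones. Thus $P_K\xi\Gamma\Pi_A\Pi_B=0$, so
$$P_K=P_K\,\xi\left[(1-\Gamma)+\Gamma(1-\Pi_A)+\Gamma\Pi_A(1-\Pi_B)\right]\xi^{-1}.$$
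The conjugates of $1-\Gamma$, $1-\Pi_A$, and $1-\Pi_B$ by $\xi$ are bounded annihilators. By Eq. (6a), up to errors $Cv^{-\theta}$, the first two are supported in $A^{+2v}$ and the third in $B^{+2v}$. Here a cut operator at a distant end of $K$ commutes through and cancels. Write $V=P_IV+F_IV$ for the first two and $V=P_JV+F_JV$ for the third, and apply Lemma 1. ∎

We next reduce the constant to one. Let $K$ have large length $\ell$, and let $z$ lie in its middle third. Set $v=\lceil\ell^{1/2}\rceil$, $m=\lceil v^\theta\rceil$, and
$$I_j=(K\cap(-\infty,z])^{+10jv},\qquad J=(K\cap(z,\infty))^{+10v}.$$

**Lemma 3.** *For every $V$ there is $0\le j<m$ with*
$$\|P_KV\|_2\le\left(\|P_{I_j}V\|_2^2+\|P_JV\|_2^2\right)^{1/2}+C\ell^{-\theta/4}\|V\|_2 .$$

*Proof.* Let $\|V\|_2=1$ and $V^{(j)}=F_{I_j}F_JV$. By Eq. (9a) and its adjoint,
$$\|P_{I_{j+1}}V^{(j)}\|_2^2\le\|V^{(j)}\|_2^2-\|V^{(j+1)}\|_2^2+Cv^{-\theta}.$$
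The sum over $j<m$ is bounded, so some $j$ has $\|P_{I_{j+1}}V^{(j)}\|_2\le Cv^{-\theta/2}$.

Cut $K$ into $A$ and $B$ at $z+(10j+6)v$, and set $J'=B^{+3v}$. Then $A^{+3v}\subset I_{j+1}$, $J'^{+2v}\subset J$, and $\operatorname{dist}(J',I_j)>3v$. Equations (8) and (9a) give
$$\|P_{J'}V^{(j)}\|_2\le\|[P_{J'},F_{I_j}]\|+\|P_{J'}F_J\|\le Cv^{-\theta}.$$
Lemma 2 now gives $\|P_KV^{(j)}\|_2\le Cv^{-\theta/2}$. Finally, $V=P_{I_j}V+F_{I_j}P_JV+V^{(j)}$, and the first two terms are orthogonal. ∎

### C. Localization Step 3: Recursion over Length Scales

Fix a vector $V$ and any positive numbers $E_k$, $k\in\Lambda$. With $p=1+\theta/4$ and $\hat K=K^{+|K|^{2/3}}$, define
$$e(K)=\sum_{j\in K}\sum_k\langle j-k\rangle^{-p}E_k,\qquad \mu=\max_K\frac{\|P_KV\|_2}{e(\hat K)^{1/2}},$$
where the maximum runs over intervals.

For $|K|=\ell$ and $n\ge1$, set $K_n=K^{+2^n\ell}$. If $k$ is within $2^{n+3}\ell$ of $K$, the weight of $E_k$ is at most $C$ in $e(\hat K_n)$ and at least $c\ell(2^n\ell)^{-p}$ in $e(K)$. For more distant $k$, the ratio of the two weights is at most $C2^n$. Hence
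$$\|P_{K_n}V\|_2\le C2^{np/2}\ell^{\theta/8}\mu\,e(K)^{1/2}.\tag{10}$$

**Lemma 4.** *If an annihilator satisfies $\|OF_{K_n}\|\le\epsilon2^{-na/2}$ for all $n\ge1$, then*
$$\|OF_{K_1}V\|_2\le C\left(\epsilon+\ell^{-\theta/2}\|O\|\right)\ell^{\theta/8}\mu\,e(K)^{1/2}.$$

*Proof.* Abbreviate $F_n=F_{K_n}$ and $P_n=P_{K_n}$. Set $y_n=2^{n/2}\|OF_1\cdots F_n\|$ and $y_0=\|O\|$. The identity
$$F_1\cdots F_n=F_n-\sum_{i<n}F_1\cdots F_{i-1}P_iF_n$$
and Eq. (9b) give $y_n\le2^{-n\theta/2}\left(\epsilon+C\ell^{-\theta/2}\sum_{i<n}y_i\right)$.

Since $\sum_n2^{-n\theta/2}$ converges, the discrete Gronwall inequality gives $\sum_iy_i\le C(\epsilon+\|O\|)$. Thus
$$\|OF_1\cdots F_n\|\le C2^{-na/2}\left(\epsilon+\ell^{-\theta/2}\|O\|\right).$$
This product vanishes once $K_n=\Lambda$, so $OF_1=\sum_{n\ge1}OF_1\cdots F_nP_{n+1}$. We insert Eq. (10). The series converges because $p<a$. ∎

We measure localization around a site $x$ by
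$$|O|_x=\|O\|+\sup_{v\ge1}v^a\Delta_{\{j:\,|j-x|>v\}}(O).$$

**Proposition 5.** *There are constants $\ell_0$ and $C$ such that:*

*(a) $\|P_\Lambda V\|_2^2\le C\mu^2\sum_kE_k$.*

*(b) Some interval with $|K|\le\ell_0$ satisfies $\|P_KV\|_2\ge\frac14\mu\,e(\hat K)^{1/2}$.*

*(c) Every annihilator satisfies $\|OV\|_2\le C|O|_x\,\mu\,e(\{x\})^{1/2}$ for every site $x$.*

*Proof.* Part (a) follows from $p>1$.

For (c), take $K=\{x\}$. Lemma 1 with $N=\{x\}^{+2^{n/2-1}}$ gives $\|OF_{K_n}\|\le C|O|_x2^{-na/2}$. Apply Lemma 4 to $F_{K_1}V$ and Eq. (10) to $P_{K_1}V$.

For (b), let $|K|=\ell$ be large, and apply Lemma 3 to the vector $P_{K_1}V$. The remainder $F_{K_1}V$ is handled by Lemma 4 with $O=P_K,P_{I_j},P_J$, for which Eq. (9b) gives $\epsilon=C\ell^{-\theta/2}$. Together with Eq. (10), we obtain
$$\|P_KV\|_2\le\left(\|P_{I_j}V\|_2^2+\|P_JV\|_2^2\right)^{1/2}+C\ell^{-\theta/8}\mu\,e(K)^{1/2}.$$

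Since $mv\le C\ell^{5/8}$, both $I_j$ and $J$ have length at most $3\ell/4$. Their enlargements $\hat I_j,\hat J$ lie in $\hat K$ and overlap only within distance $2\ell^{2/3}$ of $z$. There are of order $\ell^{1/3}$ choices of $z$ with disjoint overlap windows. For one of them,
$$e(\hat I_j)+e(\hat J)\le(1+C\ell^{-1/3})\,e(\hat K).$$
Let $\mu(\ell)$ be the maximum defining $\mu$, restricted to $|K|\le\ell$. We have shown
$$\mu(\ell)\le(1+C\ell^{-1/3})\,\mu(3\ell/4)+C\ell^{-\theta/8}\mu .$$
Iteration along $\ell=(4/3)^i\ell_0$ gives $\mu\le2\mu(\ell_0)+\mu/2$ once $\ell_0$ is large. ∎

## IV. Thermalization through the Bright Modes

### A. The Algebra of Controlled Operators

Both $\mathcal E(V)$ and $\|P_\Lambda V\|_2^2$ are sums over the Bohr components of $V$. We may therefore assume that $V$ has a single Bohr frequency. The vectors $\delta(B_\omega)V$ are then orthogonal for different $\omega$.

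A *filter* is a function $f$ with $\hat f\in C_c^\infty(\mathbb R)$. We write $B[f]=\int f(t)B(t)\,dt=\sum_\omega\hat f(\omega)B_\omega$, so that
$$\|\delta(B[f])V\|_2^2=\sum_\omega|\hat f(\omega)|^2\|\delta(B_\omega)V\|_2^2 .\tag{11}$$

The *bright region* consists of the pairs $(q,\omega)$ with $\omega\ne0$ and $|q|<r_0|\omega|$, where $q\in[-\pi,\pi]$ is taken modulo $2\pi$. We call $\Phi(j,t)$ *admissible* if its Fourier transform $\hat\Phi(q,\omega)$ is smooth and compactly supported in this region. Define
$$X_x[\Phi]=\sum_{j\in\Lambda}\int\Phi(j-x,t)X_j(t)\,dt .$$
The $u$ integral in Eq. (3) dominates a constant times the $q$ integral over the bright region, uniformly in $r_0$. For $r_0|\omega|\ge\pi$, this follows by counting full periods. Orthogonality and Plancherel's theorem give
$$\sum_x\|\delta(X_x[\Phi])V\|_2^2\le C_\Phi\,\mathcal E(V),\tag{12}$$
with $C_\Phi$ independent of $L$ and $r_0$.

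Suppose that (i) or (ii) is false. Then there is a sequence of chains and vectors $V_n$ with $\mathcal E(V_n)/\|P_\Lambda V_n\|_2^2\to0$. In case (i), the spacings tend to infinity. In case (ii), the spacing is fixed, the exponents tend to infinity, and we take $\alpha_0=3$.

Choose a countable dense family $\Phi_i$ of functions admissible for the limiting spacing. On the $n$th chain, set
$$E_x=\epsilon_n+\sum_i2^{-i}C_{\Phi_i}^{-1}\|\delta(X_x[\Phi_i])V_n\|_2^2,$$
keeping the $\Phi_i$ admissible for that chain. For sufficiently small $\epsilon_n>0$, Eq. (12) and Proposition 5(a) imply $\mu_n\to\infty$.

Take the interval $K^{(n)}$ from Proposition 5(b) and a site $x_n$ in it. Rescale $V_n$, and the $E_x$ with it, so that $\mu_n^2e(\{x_n\})=1$. Then
$$\|P_{K^{(n)}}V_n\|_2\ge\tfrac14,\qquad E_{x_n}\to0,\qquad\|OV_n\|_2\le C|O|_{x_n}\ \text{ for all annihilators }O.\tag{13}$$
After passing to a subsequence, the distance from $x_n$ to each end of the chain is either constant or divergent. From now on, sites are labeled by their offset from $x_n$.

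Consider sequences $O=(O_n)$ of even operators on these chains, with norm $|O|=\sup_n|O_n|_{x_n}$. Let $\mathfrak A$ be the closure of the bounded sequences supported within a fixed distance of $x_n$. Appendix A shows that $\mathfrak A$ is a Banach algebra on which time evolution is strongly continuous and grows at most polynomially.

Since $(O_\omega)^\sharp=e^{-\beta\omega/2}O_\omega$, both $O\mapsto O[f]$ and $O\mapsto O[f]^\sharp$ are bounded maps on $\mathfrak A$. With $\hat f(0)=1$ and $\hat f_\sigma(\omega)=\hat f(\sigma\omega)$, we have $O[f_\sigma]\to O$ as $\sigma\to0$.

We call $B\in\mathfrak A$ *controlled* if $B^\sharp\in\mathfrak A$ and $\|\delta(B_n)V_n\|_2\to0$. For even $B$, the operator $\delta(B)$ is an annihilator. By Eq. (13), the controlled sequences are therefore closed in the norm $|B|+|B^\sharp|$, and they include $X_{x_n}[\Phi]$ for every $\Phi$ admissible for the limiting spacing. They are closed under filtering by Eq. (11). They are also closed under products, since
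$$\delta(B_1B_2)V=B_1\,\delta(B_2)V+(\delta(B_1)V)\,B_2^\sharp .$$
Let $\mathfrak B$ be the set of $O\in\mathfrak A$ such that $O[f]$ is controlled for every filter $f$.

**Lemma 6.** *$\mathfrak B$ is a closed subalgebra, invariant under time evolution. It contains the controlled sequences, the bounded scalar sequences, and the sequences with $|O_n|_{x_n}\to0$. Moreover, $\mathfrak B\neq\mathfrak A$.*

*Proof.* If $O,O'\in\mathfrak B$, then $(O[f_\sigma]O'[f_\sigma])[f]$ is controlled. Letting $\sigma\to0$ shows $OO'\in\mathfrak B$. The other membership and invariance statements follow directly from the definitions.

Suppose $\mathfrak B=\mathfrak A$. Write $K=K^{(n)}$, and let $\hat\eta$ be the operator on the chain that implements $\eta_K$. For any sequence of even Pauli strings $S$ on $K$, set $B=\hat\eta S\hat\eta^{-1}$. Equation (7) gives
$$B^\sharp=(\hat\eta^\dagger)^{-1}\Psi_K^{-1}S\Psi_K\hat\eta^\dagger .$$
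Since $|K|\le\ell_0$, Eq. (6b) with an exponent slightly larger than $a$ shows $B,B^\sharp\in\mathfrak A$. Thus $B[f_\sigma]\to B$ in the norm $|B|+|B^\sharp|$, and $B$ is controlled.

Write $V_n=\hat\eta M\Psi_K\hat\eta^\dagger$. Then $\delta(B)V_n=\hat\eta[S,M]\Psi_K\hat\eta^\dagger$, so $\max_S\|[S,M]\|_2\to0$. The average $\bar M$ of $SMS^\dagger$ over all even strings therefore satisfies $\|M-\bar M\|_2\to0$.

The commutant of the even strings on $K$ is spanned by $1$ and $U_K$. Hence $\hat\eta\bar M\Psi_K\hat\eta^\dagger$ lies in the range of $F_K$. It follows that $\|P_KV_n\|_2\to0$, which contradicts Eq. (13). ∎

To prove (i) and (ii), it remains to show $\mathfrak B=\mathfrak A$. Since the operators $X_j$ and $Z_jZ_{j+1}$ generate all local even operators, it suffices to place these in $\mathfrak B$.

### B. Case Study 1: Independent Reservoirs and Wide Spacing

**Lemma 7.** *Suppose $\zeta(\alpha_0)<3/2$. If $X_j[f]$ is controlled for every site $j$ and every filter with $0\notin\operatorname{supp}\hat f$, then $\mathfrak B=\mathfrak A$.*

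*Proof.* For an arbitrary filter $f$, split the sum in Eq. (11) for $\dot X_j[f]$ at $|\omega|=\omega_0$. The high frequencies contribute $o(1)$ by hypothesis. The low frequencies contribute at most $\omega_0^2\|\delta(X_j[f])V_n\|_2^2\le C\omega_0^2$. Letting $\omega_0\to0$ gives $\dot X_j\in\mathfrak B$.

We have $\dot X_k=2\cos\phi\,b_kY_k$ with $b_k=\sum_{j\ne k}|j-k|^{-\alpha}Z_j$. Therefore $b_k^2\in\mathfrak B$.

For a site with two neighbors, $b_k$ differs from $Z_{k-1}+Z_{k+1}$ by at most $2(\zeta(\alpha_0)-1)<1$. Thus $Z_{k-1}Z_{k+1}=\chi(b_k^2)$ for a fixed smooth function $\chi$. Approximate $\chi$ by polynomials in the $C^1$ norm. Since $b_k$ commutes with its truncations, the approximants converge in $\mathfrak A$. Hence $Z_{k-1}Z_{k+1}\in\mathfrak B$.

Time derivatives of strictly local elements remain in $\mathfrak B$, because $\mathfrak B$ is closed and invariant. Differentiating $Z_jZ_{j+2}$ gives $Y_jZ_{j+2}+Z_jY_{j+2}\in\mathfrak B$, as $\sin\phi\ne0$. Conjugation by $Z_{j+2}Z_{j+4}$ changes the sign of the second term only. So $Y_jZ_{j+2}\in\mathfrak B$, and multiplication by $Z_jZ_{j+2}$ gives $X_j$. Near the right end we use the mirror image of this construction; $L\ge8$ ensures that one version fits.

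Finally,
$$\dot X_j-X_{j+1}\dot X_jX_{j+1}=4\cos\phi\,Y_jZ_{j+1},$$
and multiplication by $X_j$ gives $Z_jZ_{j+1}$. ∎

When the spacing tends to infinity, $\Phi(k,t)=\delta_{kj}f(t)$ is admissible whenever $0\notin\operatorname{supp}\hat f$. Lemma 7 applies and contradicts Lemma 6. This proves (i).

### C. Case Study 2: Arbitrary Spacing

Now $r_0$ is fixed, and the exponents tend to infinity. We distinguish two locations of the slow mode.

*The mode stays near an end.* Label the sites from that end by $j\ge1$. Let $f$ be a filter with $0\notin\operatorname{supp}\hat f$. There is $q_0>0$ such that $u_jf(t)$ is admissible whenever $\hat u\in C_c^\infty(-q_0,q_0)$.

The restrictions of these sequences $u$ to $j\ge1$ are dense in the norm $\sum_{j\ge1}j^a|u_j|$. Indeed, a continuous functional vanishing on them is a sequence $\lambda_j=O(j^a)$ whose Fourier series $\sum_{j\ge1}\lambda_je^{ijq}$ vanishes on an arc. This series is the distributional boundary value of a holomorphic function in the unit disk. By the reflection principle, that function is zero. The Hahn–Banach theorem gives the density.

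Since $|X_j[f]|+|X_j[f]^\sharp|\le Cj^a$, every $X_j[f]$ is a limit of controlled sequences. Lemma 7 gives $\mathfrak B=\mathfrak A$.

*The mode moves away from both ends.* We compare with the infinite nearest-neighbor chain. Duhamel's formula and Eq. (5) show that the two evolutions of $X_j$ converge to each other in operator norm for fixed $j$ and $t$. They also obey Eq. (5) with an exponent larger than $a$. Hence $X_{x_n}[\Phi]$ differs from its infinite-chain counterpart by a sequence with $|\cdot|_{x_n}\to0$.

It follows that $\mathfrak B$ contains the restrictions to our chains of all elements of $\mathfrak B_\infty$, the closed algebra generated by the operators $X_0[\Phi]$ of the infinite nearest-neighbor chain. Appendix B proves that $\mathfrak B_\infty$ contains $X_j$ and $Z_jZ_{j+1}$ under the assumptions of (ii). Again $\mathfrak B=\mathfrak A$, which completes the proof of (ii).

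## V. Subradiance at the Quantum Critical Point

For $\alpha=\infty$ we use Majorana operators [16] with
$$X_j=-ic_{2j-1}c_{2j},\qquad Z_jZ_{j+1}=-ic_{2j}c_{2j+1}.$$
At $\phi=\pi/4$ they obey $\dot c_b=\sqrt2(c_{b+1}-c_{b-1})$. Let $N=2L+1$ and $k_m=\pi(N-2m)/N$ for $1\le m\le2L$. The mode
$$d_m=\sqrt{2/N}\sum_bi^b\sin(\pi mb/N)\,c_b$$
lowers the energy by $\varepsilon_m=2\sqrt2\sin(k_m/2)$, and $d_m^\dagger=-d_{N-m}$. The maximal spin-wave velocity is thus $\sqrt2r_0$. Inverting the transformation gives
$$X_j=\frac2N\sum_{l,m}\sin\frac{\pi l(2j-1)}N\,\sin\frac{2\pi mj}N\;d_ld_m .\tag{14}$$

Our trial observable is the occupation $n_0=d_L^\dagger d_L/2$ of the softest mode. A term of Eq. (14) can fail to commute with $n_0$ only if one index lies in $\{L,L+1\}$ and the other, say $m$, does not. Its frequency is $\omega=\varepsilon_m\pm\varepsilon_L$, so $|\omega|\le\sqrt2(|k_m|+\pi/N)$. Its coefficient is a combination of the waves $e^{ij(\pm k_m\pm\pi/N)}$ with amplitudes $O(1/L)$.

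For $|q|\le r_0|\omega|$, the distance from $q$ to these wave numbers, modulo $2\pi$, is at least
$$(1-\sqrt2r_0)|k_m|-2\pi/N .$$
If $r_0<1/\sqrt2$, the geometric sum over $j$ is therefore at most $C/|k_m|$. For $|k_m|=O(1/L)$, the same estimate follows from the trivial bound $L$.

The coefficient of this term in $X(q,\omega)$ is thus at most $C/(L|k_m|)$, while $\gamma(\omega)\le Ck_m^2$. The $\varepsilon_m$ are distinct, so at most two values of $m$ share a frequency. For $V=\frac12(1+U)n_0\Psi$ we conclude
$$\mathcal E(V)\le C\sum_mL^{-2}\|\Psi\|_2^2\le CL^{-1}\|\Psi\|_2^2 .$$

Changing the occupations of the two softest modes costs energy $O(1/L)$. All four combinations of parity and $n_0$ consequently have comparable thermal weight, so $\|P_\Lambda V\|_2^2\ge c\|\Psi\|_2^2$. Equation (4) proves (iii).

## VI. Conclusions

We have extended the thermalization study of Ref. [2] from about six spins to arbitrarily long chains. For independent reservoirs or wide spacing, one constant bounds the slowest timescale for all lengths and all $\alpha\ge2.2$. Within this range, the dependence on $\alpha$ found in Ref. [2] cannot develop into a divergence.

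For the nearest-neighbor chain in a common reservoir and $0<\phi<\pi/2$, we have decided whether the gap closes at every point except $(\phi,r_0)=(\pi/4,1/\sqrt2)$. It closes only at criticality, and only if spin waves are slower than light. Reference [3] uses $r_0=1$. At that spacing, the slowdown with system size cannot drive the rate to zero.

Several questions remain open. Our constants $c$, $r_*$, and $\alpha_*$ are not explicit. We do not treat small spacing together with moderate $\alpha$, where the missing ingredient is an analogue of Appendix B for interacting fermions. We also do not treat exponents with $\zeta(\alpha)\ge3/2$, and for $\alpha\le2$ the localization argument itself no longer applies.

## Appendix A: Locality of the Time Evolution

We prove Eq. (5) by the range-splitting iteration of Refs. [17]. First let $B$ be a single-site operator, and let $O'$ be supported at distance $s$ from it. Take both of norm one. We say that the exponent $b\ge0$ is *valid* if
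$$\|[B(t),O']\|\le C\langle t\rangle^\nu\langle s\rangle^{-b}$$
for some $C,\nu$ and all Hamiltonians of Sec. III. The exponent $b=0$ is valid.

Let $B^R(t)$ be evolved with the terms of range at most $R$. The standard finite-range Lieb–Robinson bound [17] states
$$\|[B^R(t),O']\|\le2e^{v_0|t|-s/R},$$
where $v_0$ depends only on $\max_j\sum_k\|h_{jk}\|$. The discarded terms touching one site have total norm at most $CR^{1-\alpha_0}$. If $b$ is valid, Duhamel's formula gives
$$\|B(t)-B^R(t)\|\le C|t|R^{1-\alpha_0}\sum_{s'\ge0}\min\left\{\langle t\rangle^\nu\langle s'\rangle^{-b},\,e^{v_0|t|-s'/R}\right\}.$$
Splitting the sum at $s'=R(v_0|t|+\log2R)$ bounds it by a polynomial in $|t|$ times $R^{\max(1-b,0)+\epsilon}$, for any $\epsilon>0$.

Choose $R=s^{1-\epsilon}$. The remaining term $\min\{1,e^{v_0|t|-s^\epsilon}\}$ is at most $C\langle t\rangle^{\alpha_0/\epsilon}s^{-\alpha_0}$. Thus every exponent below $\alpha_0-1-\max(1-b,0)$ is valid. While $b<1$, each iteration gains almost $\alpha_0-2>0$. After finitely many iterations, every exponent below $\alpha_0-1$ is valid.

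For a general $O$ and a unitary $u$ on $N$, average $u(-t)$ over the sites of $\operatorname{supp}O$ one at a time. This gives
$$\|[u,O(t)]\|\le C\|O\|\sum_{y\in\operatorname{supp}O}\Delta_{\{y\}}(u(-t)),$$
and the single-site bound yields Eq. (5).

We finally verify the properties of $\mathfrak A$. Multiplying local approximants shows $|OO'|\le C|O||O'|$. A sequence that is bounded in the analogous norm with exponent $a'>a$ belongs to $\mathfrak A$, by truncation with partial traces. On bounded sets of this stronger norm, convergence in operator norm implies convergence in $|\cdot|$.

For strictly local $O$, Eq. (5) with $a<a'<\alpha_0-1$ and the bound $\|O(t)-O\|\le C|t|$ therefore give $O(t)\in\mathfrak A$ and continuity in $t$. A general $O$ is a sum of terms of radius $2^i$ and norm at most $C2^{-ia}|O|$. To estimate the tail of $O(t)$ at distance $v$, apply Eq. (5) to the terms with $2^{i+1}\le v$ and bound the others by their norms. Since $\sum_i2^{i(1-a)}<\infty$, we obtain $|O(t)|\le C\langle t\rangle^\nu|O|$. Strong continuity follows by density.

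## Appendix B: Bright Operators of the Infinite Nearest-Neighbor Chain

We show that $\mathfrak B_\infty$ contains all Majorana bilinears with rapidly decaying coefficients. Write $2(\sin\phi-e^{ik}\cos\phi)=\varepsilon_ke^{i\chi_k}$ with $\varepsilon_k\ge0$. A mode $p=(k,s)$, $s=\pm$, is *regular* if $\varepsilon_k>0$. Its operator
$$d(p)=\sum_je^{ikj}\left(c_{2j-1}+is\,e^{i\chi_k}c_{2j}\right)$$
lowers the energy by $s\varepsilon_k$. With $\bar p=(-k,-s)$, we have $d(p)^\dagger=d(\bar p)$. Two modes $p,p'$ anticommute unless $p'=\bar p$. We write $d(f)=\int f(p)d(p)$ for smooth $f$.

**Regular modes.** Up to a constant, the coefficient of $d(k,+)d(k',+)$ in $X_0[\Phi]$ is
$$\hat\Phi(k+k',\varepsilon_k+\varepsilon_{k'})\left(e^{-i\chi_{k'}}-e^{-i\chi_k}\right).$$
The other terms evaluate $\hat\Phi$ at the frequencies $\pm(\varepsilon_k-\varepsilon_{k'})$ and $-\varepsilon_k-\varepsilon_{k'}$.

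Fix a regular $k$, and take $q=k+k'$ small. Then $(q,\varepsilon_k+\varepsilon_{k'})$ is bright. Its frequency exceeds every difference frequency at momentum $q$, since these are $O(|q|)$.

Consider the even, periodic function $y\mapsto\varepsilon_{q/2+y}+\varepsilon_{q/2-y}$. For $\phi\ne\pi/4$, its derivative divided by $\sin y$ is smooth, and is positive at $q=0$. It is therefore positive for small $q$. For $\phi=\pi/4$, the function equals $4\sqrt2\cos(q/4)\sin(y/2)$ on $[|q|/2,\pi]$ and is $O(|q|)$ for smaller $y\ge0$.

In both cases, momentum and frequency determine $(k,k')$ up to exchange, and they are local coordinates when $k\ne k'$. The factor $e^{-i\chi_{k'}}-e^{-i\chi_k}$ vanishes for only finitely many $k'$. For any other $k'$ near $-k$, we can thus choose $\Phi$ to produce an arbitrary smooth kernel supported near $(k,k')$.

Write $p\to p'$ if $p'\notin\{p,\bar p\}$ and $d(f)d(f')^\dagger\in\mathfrak B_\infty$ for all $f,f'$ supported sufficiently near $p,p'$. The preceding construction and its adjoint give $(k,s)\to(\tilde k,-s)$ for all but finitely many $\tilde k$ near $k$.

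Suppose $p\to p'\to p''$ with $p''\notin\{p,\bar p\}$. Take $f,g,f'$ supported near these three modes, normalized by $\{d(g),d(g)^\dagger\}=1$. Then
$$[d(f)d(g)^\dagger,\,d(g)d(f')^\dagger]=d(f)d(f')^\dagger,$$
so $p\to p''$. The regular momenta form a connected set. Chains of generic small steps therefore give $p\to p'$ for all regular modes with $p'\notin\{p,\bar p\}$.

The remaining pairs follow from the identity
$$d(f)d(f')=d(f)d(g)\cdot d(g)^\dagger d(f')+d(f)d(g)^\dagger\cdot d(g)d(f'),\tag{B1}$$
with $g$ supported near a third mode. A partition of unity gives all $d(f)d(f')$ supported on regular modes. For $\phi\ne\pi/4$ every mode is regular, and the proof is complete.

**The critical nodes.** For $\phi=\pi/4$ we use $\tilde d(\kappa)=\sum_be^{i\kappa b}c_b$, which lowers the energy by $2\sqrt2\sin\kappa$. Away from the nodes $\kappa=0,\pi$, these operators are the regular modes up to smooth phases. The kernel of $X_0[\Phi]$ is proportional to
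$$\hat\Phi\left(2\kappa+2\kappa',\,2\sqrt2(\sin\kappa+\sin\kappa')\right)\left(e^{i\kappa}-e^{i\kappa'}\right).$$

For small $t>0$, the point $(2t,2\sqrt2\sin t)$ is bright because $r_0>1/\sqrt2$. Solving for $(\kappa,\kappa')$ gives exactly $(0,t)$, $(\pi,t)$, and their exchanges. Take $\hat\Phi$ to be a narrow bump at this point. Commute $X_0[\Phi]$ with $\tilde d(g)^\dagger\tilde d(g')\in\mathfrak B_\infty$, where $g$ is concentrated at $t$ and $g'$ is supported near $\pm\pi/2$.

The result is $\tilde d(f)\tilde d(g')$ for a smooth function $f$ independent of $g'$. By concentrating $g$, the pair $(f(0),f(\pi))$ can be made arbitrarily close to a nonzero multiple of $(1-e^{it},-1-e^{it})$. Two values of $t$ give linearly independent pairs.

Let $\mathcal N$ be the space of smooth $f$ such that $\tilde d(f)\tilde d(g')\in\mathfrak B_\infty$ for all these $g'$. It contains every function vanishing near the nodes. Since $\mathfrak B_\infty$ is closed and translation invariant, $\mathcal N$ is invariant under multiplication by $e^{\pm2i\kappa}$, and hence by all smooth $\pi$-periodic functions. With such coefficients, the two functions just constructed span every function supported near the nodes. Thus $\mathcal N$ contains all smooth functions, and Eq. (B1) gives all bilinears.

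## References

[1] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[2] D. Jaschke and L. D. Carr, arXiv:1802.10052.

[3] D. Jaschke, L. D. Carr, and I. de Vega, arXiv:1805.04934.

[4] M. J. Kastoryano and F. G. S. L. Brandão, Commun. Math. Phys. **344**, 915 (2016).

[5] T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.

[6] L. Kim, arXiv:2610.01190; C. Rouzé and D. Stilck França, arXiv:2610.03578; Á. Capel, D. Pérez-García, and M. Scandi, arXiv:2610.03683; H. Chen and Z. Ding, arXiv:2610.05848; H. Chen, Z. Ding, and J. Lu, arXiv:2610.31571.

[7] H. Chen, Z. Ding, and J. Lu, arXiv:2612.38475.

[8] S. Slezak, M. Scandi, D. Stilck França, Á. M. Alhambra, and C. Rouzé, arXiv:2601.16154.

[9] C. Rouzé, D. Stilck França, and Á. M. Alhambra, arXiv:2411.04885; T. Bergamaschi, arXiv:2606.26090.

[10] Y. Kimura and T. Kuwahara, arXiv:2403.11431; M. Scandi and Á. M. Alhambra, arXiv:2612.13803.

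[11] R. Alicki, Rep. Math. Phys. **10**, 249 (1976).

[12] L. Bertini, N. Cancrini, and F. Cesi, Ann. Inst. H. Poincaré Probab. Statist. **38**, 91 (2002).

[13] S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[14] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007); Á. Capel, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2310.09182.

[15] N. Kerzman and E. M. Stein, Math. Ann. **236**, 85 (1978).

[16] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[17] T. Matsuta, T. Koma, and S. Nakamura, Ann. Henri Poincaré **18**, 519 (2017); D. V. Else, F. Machado, C. Nayak, and N. Y. Yao, Phys. Rev. A **101**, 022333 (2020).
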